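# The exact collateral for credible two-round auctions on matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ganesh and Zhang proved that the two-round Deferred-Revelation Auction (DRA) on a public ledger is truthful, revenue-optimal and credible for matroids when values are $\alpha$-strongly regular. For $n$ bidders, their collateral is of order $n^{(1-\alpha)/\alpha}$ times the largest monopoly reserve. We determine the smallest collateral that works for this class, exactly, for every $n$ and $\alpha$. It is of order $n^{1-\alpha}$. We also remove regularity. Some flat collateral makes the DRA credible if and only if all values have finite mean. Some collateral depending on the number of commitments does so if and only if $t\Pr[v_i\ge t]\to0$ for every bidder. The auction itself is unchanged.

## 1. Known results and new results

An auction is *credible* if the auctioneer cannot profit by deviating undetectably (Akbarpour and Li [AL]). In the DRA of Ferreira and Weinberg [FW], bidders commit to bids and post collateral. They then reveal their bids, and Myerson's optimal auction is run on the revealed bids. The auctioneer may commit to fake bids and withhold some of them after seeing the real bids. Each withheld bid forfeits its collateral.

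### Previous work

Let $r$ bound the monopoly reserves of the bidders.

* For one item and monotone hazard rate (MHR) distributions, collateral $r$ suffices [FW]. The same paper shows that a large collateral suffices for bounded values, and that none suffices for the equal-revenue distribution.
* Chitra, Ferreira and Kulkarni [CFK] proved credibility over a public ledger for one item and $\alpha$-strongly regular values, for every $\alpha>0$. They also gave a regular distribution for which credibility fails.
* Ganesh and Zhang [GZ] extended the MHR and strongly regular results to all matroids and non-identical bidders. For MHR distributions ($\alpha=1$) they showed that collateral $r$ is optimal. For $0<\alpha<1$ they showed that collateral $\gamma r$, with $\gamma\ge1$, suffices if
$$\frac{\gamma}{\alpha}\big((1-\alpha)\gamma+\alpha\big)^{-1/(1-\alpha)}\le \frac1n .$$
Since $(1-\alpha)\gamma+\alpha\le\gamma$, this condition forces $\gamma\ge(n/\alpha)^{(1-\alpha)/\alpha}$.
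* For general distributions, [EFW] and [GZ] use an ascending auction whose number of rounds is unbounded in the worst case.

I know of no later improvement of the theorem of [GZ]; the 2026 paper [L+] still quotes it for strongly regular distributions. Nor do I know of a lower bound on the public-ledger collateral that grows with $n$.

### New results

Fix $0<\alpha\le1$ and write $\xi=1-\alpha$. For $t\ge1$ put
$$G(t)=(\xi t+\alpha)^{-1/\xi},\qquad H_n(t)=1-(1-G(t))^n,$$
where $G(t)=e^{1-t}$ if $\alpha=1$. Define $\gamma_n=\gamma_n(\alpha)\ge1$ as the unique solution of
$$\int_{\gamma_n}^\infty H_n(t)\,dt=\alpha\int_1^\infty H_n(t)\,dt. \tag{1}$$

Let $\mathcal H(\alpha,r)$ be the class of distributions on $[0,\infty)$ for which $\Pr[v\ge rt]/G(t)$ is nonincreasing on $t\ge1$. It contains every $\alpha$-strongly regular distribution with reserve at most $r$ (Lemma 4). It is also closed under mixtures, allows atoms, and imposes no condition below $r$.

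The *extremal instance* has one item and $n$ i.i.d. bidders with $\Pr[v\ge rt]=G(t)$ for $t\ge 1$. The virtual value is $\alpha(v-r)$, so this distribution is $\alpha$-strongly regular with reserve $r$.

A *collateral rule* charges $f(N)$ per commitment when there are $N$ commitments, real or fake. It is *flat* if it does not depend on $N$. In either case it may depend on the true instance.

**Theorem 1 (exact collateral).** Let $n\ge1$, $0<\alpha\le1$ and $r>0$.

(a) For every matroid on $n$ bidders with independent values from distributions in $\mathcal H(\alpha,r)$, the DRA is truthful, revenue-optimal and credible whenever the collateral is at least $r\gamma_n$. Moreover, $\gamma_n$ is nondecreasing in $n$, so the rule $f(N)=r\gamma_N$ works without knowledge of $n$.

(b) On the extremal instance, no flat collateral $f<r\gamma_n$ makes the DRA credible.

**Theorem 2 (growth rate).** Let $0<\alpha<1$.

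(a) We have
$$(n+1)^{1-\alpha}\ \le\ \gamma_n\ \le\ \frac{\alpha^{-(1-\alpha)/\alpha}\,n^{1-\alpha}-\alpha}{1-\alpha},$$
with equality on the right for $n=1$. The ratio $\gamma_n/n^{1-\alpha}$ converges to a positive constant $c_\alpha$.

(b) If a rule $f(N)$ makes the DRA credible on the extremal instance for every $n$, then $\liminf_N f(N)/(r\gamma_N)\ge1$.

(c) Such a rule must satisfy $f(N)\ge rN^{1-\alpha}/4$ for all $N\ge2$. This holds even if the auctioneer can only add one fake bid to an ordinary second-price auction with reserve.

At $\alpha=1$ we have $\gamma_n=1$, which recovers the MHR theorem of [GZ]. At $\alpha=1/2$, their bound is about $8n$, while $\gamma_n\le4\sqrt n-1$. At $\alpha=1/10$, the growth drops from $n^9$ to $n^{0.9}$.

**Theorem 3 (which distributions can be handled).** Take any loopless matroid and independent values $v_i\ge0$ with $R_i:=\sup_t t\Pr[v_i\ge t]\in(0,\infty)$. No regularity or density is assumed.

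(a) Some flat collateral makes the DRA credible if and only if $\mathbb E v_i<\infty$ for all $i$. It suffices that $(n+1)\,\mathbb E[v_i\mathbf 1(v_i>f)]\le R_i$ for all $i$.

(b) Some collateral rule $f(N)$ makes the DRA credible if and only if $t\Pr[v_i\ge t]\to0$ as $t\to\infty$, for all $i$.

In each case, when the condition holds, the DRA is also truthful and revenue-optimal. When it fails, the auctioneer can obtain arbitrarily large expected payoff.

Thus what limits the DRA is the tail of the distribution, not strong regularity. For example, part (a) covers all lognormal distributions and their finite mixtures.

I recall the tail condition in (b) from a preprint of Ferreira on a different auction, built on secure multiparty computation. I have not confirmed that reference, and nothing below depends on it.

**Method.** Three ingredients give the improvement.

1. Consider the run in which all fake bids are revealed. Given its winners and their values, the losers' values are still independent and are merely truncated from above (Lemma 3).
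2. A sampling inequality shows that a single item is the worst case among all matroids (Lemma 5).
3. A graphic matroid lets the auctioneer choose any price from a menu by withholding just one bid (Lemma 6). This attains the upper bound.

## 2. Model

We use the model of [GZ], with ideal commitments and a public ledger. There are $n$ real bidders with independent values $v_i\ge0$. The feasible sets are the independent sets of a matroid $M$ on $[n]$. Bidders who can never be served are omitted, so $M$ has no loops.

**The auctioneer.** Before learning anything about $v$, the auctioneer chooses:

* finitely many fake identities and their bids, giving a set $E\supseteq[n]$ of $N$ identities;
* a matroid $\hat M$ on $E$;
* a nondecreasing *score function* for each identity, which maps its bid to a score.

In [GZ] the scores are virtual values of declared distributions. Our positive results allow arbitrary nondecreasing scores, and our attacks use only genuine virtual values.

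Real bidders bid their values and reveal them. After seeing $v$, the auctioneer withholds a set $C=C(v)$ of fake bids.

**The contract.** An identity is *eligible* if its score is positive. One identity *precedes* another if its score is larger, with ties broken by a fixed priority order. The contract runs the greedy algorithm for $\hat M$ on the eligible revealed identities in this order. Each winner pays its critical bid, the infimum of the bids with which it would win against the other revealed bids.

The real winners must form an independent set of $M$. The auctioneer's payoff $\Pi$ is their total payment minus $f(N)|C|$.

The *honest* strategy uses no fake bids and declares $M$. Its scores are the positive parts $\psi_i$ of the true ironed virtual values (Section 3). The DRA is *credible* if the honest strategy maximizes $\mathbb E\Pi$. A randomized strategy is a mixture of deterministic ones, so we consider only the latter. For a fixed strategy we write $f=f(N)$.

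**Matroid facts.** We use three standard properties of the greedy algorithm (see [O]).

* **(G1)** An eligible revealed element wins if and only if it is not spanned by the revealed elements preceding it. Equivalently, it is not spanned by the winners preceding it. In particular, raising a winning bid keeps it winning.
* **(G2)** Fix a non-loop $j$ of $\hat M$ and the other revealed bids. Either $j$ wins whenever it is eligible, or there is an eligible $e\ne j$ such that $j$ wins exactly when it precedes $e$. Here $e$ ends the shortest prefix of the other eligible elements that spans $j$.
* **(G3)** For weights $w\ge0$, the maximum weight of an independent set of a matroid $K$ is
$$\operatorname{opt}_K(w)=\int_0^\infty \operatorname{rk}_K\{j:w_j\ge t\}\,dt.$$

For an independent set $W$ of $M$, the contraction $M/W$ is the matroid on $[n]\setminus W$ in which $I$ is independent exactly when $I\cup W$ is independent in $M$.

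An *up-set* is a subset of $[0,\infty)$ closed under increase. A *down-set* is the complement of an up-set.

## 3. Virtual values without regularity

The next lemma is Myerson's ironing [M], in a form that needs neither a density nor a finite mean. We include a proof because we need this generality.

**Lemma 1.** Let $v\ge0$ be not almost surely zero, let $S(t)=\Pr[v\ge t]$, and suppose $tS(t)\to0$. There is a nondecreasing function $\psi$ with $0\le\psi(x)\le x$ and $\mathbb E\psi(v)=\sup_t tS(t)$, such that every nonempty up-set $T$ satisfies
$$(\inf T)\Pr[v\in T]\le\mathbb E[\psi(v)\mathbf 1(v\in T)]. \tag{2}$$
Equality holds if $T=\{\psi>y\}$ with $y\ge0$, or $T=\{\psi\ge y\}$ with $y>0$.

*Proof.* For $y\ge0$ let $\pi(y)=\sup_{p\ge0}(p-y)S(p)$. This function is nonnegative, convex and $1$-Lipschitz, and it tends to $0$ at infinity. Let $\omega=\sup\{p:S(p)>0\}$.

For $y<\omega$ the supremum is positive. It is attained, because $(p-y)S(p)$ is upper semicontinuous on $[y,\infty)$ and tends to $0$. Choose a maximizer $P(y)>y$. For $y\ge\omega$ put $P(y)=\infty$, with $S(\infty)=0$.

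The function $P$ is nondecreasing. Indeed, for $y<y'<\omega$, adding the two optimality inequalities gives $S(P(y))\ge S(P(y'))$. If $P(y)>P(y')$, these two probabilities would be equal and positive, contradicting the optimality of $P(y')$.

Define
$$\psi(x)=\int_0^\infty\mathbf 1(P(y)\le x)\,dy.$$
Then $\psi$ is nondecreasing and $0\le \psi(x)\le x$. Since $-S(P(y))$ is a subgradient of $\pi$ at $y$,
$$\pi(y)=\int_y^\infty S(P(z))\,dz=\mathbb E(\psi(v)-y)^+.$$
Taking $y=0$ gives the claimed mean. Also, whenever $\psi\ge y$ on $T$ and $\psi\le y$ off $T$,
$$\mathbb E[\psi(v)\mathbf 1(v\in T)]=y\Pr[v\in T]+\pi(y). \tag{3}$$

For a nonempty up-set $T$, take $p=\inf T$ and $y=\psi(p)\le p$. Then (3) applies, and $\pi(y)\ge(p-y)S(p)\ge(p-y)\Pr[v\in T]$. This proves (2).

For the equality cases, note that
$$\{\psi>y\}=\bigcup_{z>y}[P(z),\infty),\qquad \{\psi\ge y\}=\bigcap_{0\le z<y}[P(z),\infty).$$
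Let $z\to y$ from the appropriate side in $\pi(z)=(P(z)-z)S(P(z))$. This gives $\pi(y)=(\inf T-y)\Pr[v\in T]$, and (3) gives equality in (2). ∎

The function $\psi$ is the positive part of the ironed virtual value. For the extremal distribution with $r=1$, differentiation gives $P(y)=1+y/\alpha$, so $\psi(x)=\alpha(x-1)^+$.

Suppose every bidder satisfies the hypothesis of Lemma 1, and abbreviate $\psi_i(v_i)$ to $\psi_i$. The honest auction is monotone and charges critical bids, so it is truthful. By (G2), each bidder's winning set is empty or is one of the equality cases of Lemma 1. The honest revenue is therefore
$$\mathrm{OPT}=\mathbb E\operatorname{opt}_M(\psi)<\infty .$$

This is optimal among Bayesian incentive compatible, individually rational mechanisms, by Myerson's argument. Each interim allocation rule is a mixture of indicators of up-sets. The interim payment is at most the corresponding mixture of threshold payments, and (2) bounds each of these in expectation.

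## 4. The structure of a deviation

In this section all bidders satisfy the hypothesis of Lemma 1. Fix any strategy of the auctioneer, and use the following notation.

* $B\subseteq E$ is the set that would win if all fake bids were revealed.
* $W=B\cap[n]$ and $L=[n]\setminus W$ are the real winners and real losers in that run.
* $W'$ is the actual set of real winners, and $p_j\le v_j$ is the actual payment of $j\in W'$.
* For $j\in L$, put $X_j=(p_j-f)^+$ if $j\in W'$, and $X_j=0$ otherwise.

The first step charges one forfeited deposit to each additional winner, as in [GZ].

**Lemma 2.** The set $W$ is independent in $M$, and $W'\setminus W$ is independent in $M/W$. Moreover,
$$\mathrm{OPT}-\mathbb E\Pi\ \ge\ \mathbb E\operatorname{opt}_{M/W}(\psi)-\mathbb E\sum_{j\in L}X_j .$$

*Proof.* Let $B'$ be the actual set of all winners. By (G1), deleting other elements cannot turn a winning bid into a losing one. Hence $B\setminus C\subseteq B'$, and so $W\subseteq W'$. Since $W'$ is independent in $M$, both independence claims follow.

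For the same reason, $p_i\le\beta_i$ for $i\in W$, where $\beta_i$ is the critical bid when all bids are revealed.

The sets $B$ and $B'$ are bases of the eligible elements before and after deleting $C$. Hence $|B'|\le|B|$, and
$$|W'\setminus W|\le|B'\setminus B|\le|B\setminus B'|\le|C|.$$
Therefore
$$\Pi\le\sum_{i\in W}\beta_i+\sum_{j\in L}X_j.$$

For fixed $v_{-i}$, the values $v_i$ for which $i\in W$ form an up-set with infimum $\beta_i$. By (2), $\mathbb E\sum_{i\in W}\beta_i\le\mathbb E\sum_{i\in W}\psi_i$. Finally, $\sum_{i\in W}\psi_i+\operatorname{opt}_{M/W}(\psi)\le\operatorname{opt}_M(\psi)$ pointwise. ∎

Let $\mathcal F$ be the $\sigma$-field generated by $B$ and the values $v_W=(v_i)_{i\in W}$.

**Lemma 3 (the losers stay independent).** Conditionally on $\mathcal F$, the values $(v_j)_{j\in L}$ are independent. Each has its original distribution conditioned on an $\mathcal F$-measurable down-set $J_j$, which almost surely has positive probability.

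*Proof.* Fix an independent set $B_0$ of $\hat M$ and put $W_0=B_0\cap[n]$. By (G1) and induction along the greedy order, $B=B_0$ if and only if both of the following hold:

1. Every element of $B_0$ is eligible.
2. Every $e\notin B_0$ is ineligible or is spanned by the elements of $B_0$ that precede it.

The fake bids are constants. So condition 1, and condition 2 for fake $e$, depend only on $v_{W_0}$.

For a real bidder $j\notin W_0$, condition 2 depends only on $v_{W_0}$ and $v_j$. It is preserved when $v_j$ decreases: an ineligible $j$ stays ineligible, and the set of elements of $B_0$ preceding $j$ can only grow.

Thus, for some set $A$ and some down-sets $J_j(v_{W_0})$,
$$\{B=B_0\}=\{v_{W_0}\in A\}\cap\bigcap_{j\in[n]\setminus W_0}\{v_j\in J_j(v_{W_0})\}.$$
The claim follows from independence and Fubini's theorem. ∎

By Lemma 2, credibility follows once we show that every strategy satisfies
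$$\mathbb E\Big[\sum_{j\in L}X_j\,\Big|\,\mathcal F\Big]\le\mathbb E\big[\operatorname{opt}_{M/W}(\psi)\,\big|\,\mathcal F\big]\quad\text{almost surely.} \tag{4}$$

## 5. Proof of Theorem 1(a)

In Sections 5–7 we rescale so that $r=1$. Note that
$$G(1)=1,\qquad -\frac{G'(t)}{G(t)}=\frac1{\xi t+\alpha},\qquad \int_1^\infty G=\frac1\alpha.$$
A distribution in $\mathcal H(\alpha,1)$ has $S\le G$ on $[1,\infty)$. It therefore has finite mean and satisfies $tS(t)\to0$.

Recall the definition of strong regularity. A distribution supported on an interval, with positive density $g$ there, is *$\alpha$-strongly regular* if $\varphi(t)=t-S(t)/g(t)$ satisfies $\varphi(t')-\varphi(t)\ge\alpha(t'-t)$ for $t'\ge t$ in that interval. Its reserve is the infimum of the points of the interval at which $\varphi\ge0$.

**Lemma 4.**

(i) Every $\alpha$-strongly regular distribution with reserve at most $1$ lies in $\mathcal H(\alpha,1)$.

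(ii) The class $\mathcal H(\alpha,1)$ is closed under conditioning on a down-set of positive probability.

(iii) For a distribution in $\mathcal H(\alpha,1)$, we have $\psi(v)\ge\alpha(v-1)^+$ almost surely. (If $v\equiv0$, take $\psi\equiv0$.)

*Proof.* (i) For $t>1$ in the support, $\varphi(t)\ge\alpha(t-1)$. Equivalently, $g(t)/S(t)\ge1/(\xi t+\alpha)$. Hence $\log(S/G)$ is nonincreasing on the part of $[1,\infty)$ where $S>0$. Beyond that part, $S/G=0$.

(ii) Let $J$ be the down-set and $c=\Pr[v\notin J]<1$. Any two up-sets are nested, so
$$\frac{\Pr[v\ge t\mid v\in J]}{G(t)}=\frac1{1-c}\left(\frac{S(t)}{G(t)}-\frac c{G(t)}\right)^+ .$$
The right side is nonincreasing in $t$.

(iii) Use the notation of Lemma 1 and let $0\le y<\omega$. Differentiation shows that $(p-y)G(p)$ is positive and strictly decreasing on $[1+y/\alpha,\infty)$. Since $S/G$ is nonincreasing, $P(y)\le1+y/\alpha$.

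Almost surely $v\le\omega$. Then every $y$ with $0\le y<\alpha(v-1)$ satisfies $y<\omega$ and $P(y)\le v$. The claim follows from the definition of $\psi$. ∎

The next lemma extends a classical hazard-rate comparison for maxima (cf. [BEP]) to all monotone set functions.

**Lemma 5 (a single item is the worst case).** Let $u:2^{[n]}\to[0,\infty)$ be monotone with $u(\emptyset)=0$. Let $Z_1,\dots,Z_n$ be independent with distributions in $\mathcal H(\alpha,1)$, and put $\rho(t)=\mathbb E\,u(\{j:Z_j\ge t\})$. Then $\rho/H_n$ is nonincreasing on $[1,\infty)$, and
$$\int_{\gamma_n}^\infty\rho\ \le\ \alpha\int_1^\infty\rho. \tag{5}$$

*Proof.* Let $y_j(t)=\Pr[Z_j\ge t]/G(t)$. It lies in $[0,1]$ and is nonincreasing in $t$.

The set $\{j:Z_j\ge t\}$ has the same law as $A_t\cap Y_t$. Here $A_t$ contains each $j$ with probability $G(t)$, and $Y_t$ contains each $j$ with probability $y_j(t)$, all independently.

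Let $U_k$ be a uniformly random $k$-subset of $[n]$, independent of $Y_t$, and put $a_k(t)=\mathbb E\,u(U_k\cap Y_t)$. Then $a_0(t)=0$. Since $u$ is monotone, $a_k(t)$ is nondecreasing in $k$ and nonincreasing in $t$.

We have $H_n(t)=\Pr[A_t\ne\emptyset]$. Conditioning on $|A_t|$ gives
$$\lambda(t):=\frac{\rho(t)}{H_n(t)}=\sum_{k=1}^n w_k(G(t))\,a_k(t),$$
where $w(q)$ is the law of a Binomial$(n,q)$ variable conditioned to be positive.

For $q<1$, the weight $w_k(q)$ is proportional to $\binom nk(q/(1-q))^k$. For $q=1$, the law is the point mass at $n$. So $w(q)$ increases with $q$ in the likelihood-ratio order, and hence stochastically. For $t\le t'$ it follows that
$$\lambda(t')\le\sum_k w_k(G(t'))\,a_k(t)\le\sum_k w_k(G(t))\,a_k(t)=\lambda(t).$$

Write $\gamma=\gamma_n$. Equation (1) says that $\xi\int_\gamma^\infty H_n=\alpha\int_1^\gamma H_n$. Therefore
$$\xi\int_\gamma^\infty\rho\ \le\ \lambda(\gamma)\,\xi\int_\gamma^\infty H_n\ =\ \lambda(\gamma)\,\alpha\int_1^\gamma H_n\ \le\ \alpha\int_1^\gamma\rho .$$
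Adding $\alpha\int_\gamma^\infty\rho$ to both sides gives (5). ∎

**Proof of Theorem 1(a).** Truthfulness and optimality were shown in Section 3. We verify (4) for $f\ge\gamma_n$.

Condition on $\mathcal F$. By Lemmas 3 and 4(ii), the values $(v_j)_{j\in L}$ are independent with distributions in $\mathcal H(\alpha,1)$. Apply Lemma 5 with $Z_j=v_j$ for $j\in L$, with $Z_j=0$ for $j\in W$, and with $u(A)=\operatorname{rk}_{M/W}(A\cap L)$.

We have $X_j\le(v_j-\gamma_n)^+$, and $X_j$ vanishes outside $W'\setminus W$, which is independent in $M/W$. Using (G3), then (5), then (G3) and Lemma 4(iii), we get
$$\begin{aligned}
\mathbb E\Big[\sum_{j\in L}X_j\,\Big|\,\mathcal F\Big]
&\le\mathbb E\big[\operatorname{opt}_{M/W}\big((v-\gamma_n)^+\big)\,\big|\,\mathcal F\big]=\int_{\gamma_n}^\infty\rho\\
&\le\alpha\int_1^\infty\rho=\mathbb E\big[\operatorname{opt}_{M/W}\big(\alpha(v-1)^+\big)\,\big|\,\mathcal F\big]\\
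&\le\mathbb E\big[\operatorname{opt}_{M/W}(\psi)\,\big|\,\mathcal F\big].
\end{aligned}$$
This is (4).

For monotonicity in $n$, let $n\ge2$. Apply (5) with every $Z_j$ having survival function $G$ and with $u(A)=\mathbf 1(A\cap[n-1]\ne\emptyset)$. Then $\rho=H_{n-1}$, and (5) says that $\gamma_{n-1}\le\gamma_n$. ∎

## 6. The matching attack

Write $V=\max_i v_i$. In [FW] the auctioneer uses a ladder of fake bids and forfeits a deposit for each rung above $V$. With a suitable declared matroid, one deposit is enough.

**Lemma 6 (price menu).** Take any loopless matroid $M$ and any value distributions. Let $m\ge1$ and $p_0=f(n+2m)$. Let $\max(1,p_0)\le p_1<\dots<p_m$. There is a strategy with $2m$ fake bids such that
$$\mathbb E\Pi\ \ge\ \sum_{k=1}^m(p_k-p_{k-1})\Pr[V>p_k]. \tag{6}$$

*Proof.* Declare the graphic matroid of the following multigraph on vertices $z_0,\dots,z_m$.

* Each real bidder is an edge $z_0z_m$.
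* For each $k\in[m]$ there are two fake edges $z_{k-1}z_k$. One is a *price edge* with bid $p_k$. The other is a *guard* with bid $p_m$.

Give every identity the score function $\alpha(x-1)^+$, for any fixed $\alpha\in(0,1]$. The real edges are parallel, so at most one real bidder wins, whatever the bids. The outcome is therefore always feasible.

If $V\le p_1$, reveal everything. The payoff is nonnegative.

Otherwise let $k$ be the largest index with $p_k<V$, and withhold only the $k$th guard. The first real edge in the greedy order has bid $V>1$, so it is eligible. It is preceded by no real edge and by no revealed fake edge between $z_{k-1}$ and $z_k$. The edges preceding it thus do not connect $z_0$ to $z_m$, and it wins.

With a bid below $p_k$, this bidder would lose. It would either be ineligible, or be preceded by the $k$th price edge and all other guards, which form a path from $z_0$ to $z_m$. So it pays at least $p_k$, and the payoff is at least $p_k-p_0$.

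In both cases $\Pi\ge\sum_k(p_k-p_{k-1})\mathbf 1(V>p_k)$. ∎

On the extremal instance, this strategy reports the real bidders' distributions truthfully. The declared matroid also restricts to the true one on the real bidders.

**Proof of Theorem 1(b).** On the extremal instance, $V>1$ almost surely and $\Pr[V>t]=H_n(t)$ for $t\ge1$. By (1),
$$\mathrm{OPT}=\alpha\,\mathbb E(V-1)=\alpha\int_1^\infty H_n=\mathbb E(V-\gamma_n)^+ .$$

Apply Lemma 6 with $p_k=\max(1,f)+(k-1)\delta$. Let $m\to\infty$ and then $\delta\to0$. The right side of (6) tends to $\int_f^\infty\Pr[V>t]\,dt=\mathbb E(V-f)^+$.

For $f<\gamma_n$, this limit is strictly larger than $\mathrm{OPT}$. So some finite menu is a profitable deviation. ∎

## 7. Proof of Theorem 2

Here $0<\xi<1$. The substitution $q=G(t)$ gives $\xi t+\alpha=q^{-\xi}$ and $|dt|=q^{-1-\xi}dq$. Also
$$\int_x^\infty G=\frac1\alpha(\xi x+\alpha)^{-\alpha/\xi}\qquad(x\ge1). \tag{7}$$
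Throughout, $V$ is the maximum value in the extremal instance.

**(a) Lower bound.** Since $H_n\le1$, equation (1) gives
$$\gamma_n-1\ge\int_1^{\gamma_n}H_n=\xi\int_1^\infty H_n=\xi\,\mathbb E(V-1).$$
So $\gamma_n\ge\mathbb E[\xi V+\alpha]=\mathbb E[G(V)^{-\xi}]$. The variable $G(V)$ is the minimum of $n$ independent uniform variables on $[0,1]$, and has mean $1/(n+1)$. Jensen's inequality gives $\gamma_n\ge(n+1)^\xi$.

**Upper bound.** Since $H_n=\sum_{k=1}^nG(1-G)^{k-1}$, we have $\alpha\int_1^\infty H_n=\sum_{k=1}^n d_k$, where
$$d_k=\alpha\int_0^1q^{\alpha-1}(1-q)^{k-1}dq=\prod_{j=1}^{k-1}\frac j{j+\alpha}.$$
Here $d_1=1$. The factor with $j=1$ is at least $\xi$. For $j\ge2$ we have $j/(j+\alpha)\ge1-\alpha/j\ge(1-1/j)^\alpha$. Thus, for $k\ge2$,
$$d_k\ge\xi(k-1)^{-\alpha}\ge k^\xi-(k-1)^\xi,$$
where the last step uses concavity of $x^\xi$. Summing gives $\alpha\int_1^\infty H_n\ge n^\xi$.

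Let $x=(\alpha^{-\xi/\alpha}n^\xi-\alpha)/\xi$, which is at least $1$. By $H_n\le nG$ and (7),
$$\int_x^\infty H_n\le n^\xi\le\alpha\int_1^\infty H_n.$$
Hence $\gamma_n\le x$. For $n=1$ both inequalities are equalities.

**Limit.** Put $h(s)=1-\exp\big(-(\xi s)^{-1/\xi}\big)$ for $s>0$. Let $h_n(s)=H_n(n^\xi s)$ for $s\ge n^{-\xi}$, and $h_n(s)=0$ otherwise. We have
$$nG(n^\xi s)=(\xi s+\alpha n^{-\xi})^{-1/\xi}.$$
So $h_n\to h$ pointwise, and $h_n\le\min\{1,(\xi s)^{-1/\xi}\}$, which is integrable. Hence $h_n\to h$ in $L^1$. Since $h>0$, equation (1) implies that $\gamma_n/n^\xi$ converges to the unique $c_\alpha>0$ with
$$\int_{c_\alpha}^\infty h=\alpha\int_0^\infty h .$$
On the extremal instance we also get $\mathrm{OPT}/n^\xi\to\alpha\int_0^\infty h$.

**(b)** Suppose that $f(N)\le cN^\xi$ for infinitely many $N$, where $0<c<c_\alpha$. Then $\int_c^\infty h>\alpha\int_0^\infty h$. So we can fix $\delta>0$ and $m$ with
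$$\delta\sum_{k=1}^m h(c+k\delta)>\alpha\int_0^\infty h. \tag{8}$$

For large such $N$, take $n=N-2m$ real bidders and apply Lemma 6 with $p_k=(c+k\delta)N^\xi$ for $k\in[m]$. The expected payoff is at least $\delta N^\xi\sum_kH_n(p_k)$.

After division by $N^\xi$, this bound tends to the left side of (8), while $\mathrm{OPT}$ tends to the right side. So credibility fails for some $n$.

**(c)** Take $n=N-1$ real bidders. Add one fake bid $b$ with $G(b)=q_0:=1/N$, and withhold it exactly when $V<b$.

If $V<b$, the sale is the honest one and the auctioneer loses $f(N)$. This happens with probability $(1-q_0)^n$.

If $V>b$, the price is raised to $b$ whenever all other real values are below $b$. The expected gain is
$$nq_0\int_1^b(1-G(t))^{n-1}dt=q_0\int_{q_0}^1n(1-q)^{n-1}q^{-1-\xi}dq=q_0(1-q_0)^n\,\mathbb E\,Q^{-1-\xi}.$$
Here $Q$ is the minimum of $n$ independent uniform variables on $[q_0,1]$, so $\mathbb EQ=q_0+(1-q_0)/N\le2/N$.

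By Jensen's inequality, credibility requires
$$f(N)\ge q_0(N/2)^{1+\xi}\ge N^\xi/4.\qquad∎$$

## 8. Proof of Theorem 3

**Sufficiency.** A finite mean implies $tS_i(t)\to0$, where $S_i(t)=\Pr[v_i\ge t]$. So Sections 3 and 4 apply in both parts, and it remains to verify (4). Put
$$\mu_j(f)=\mathbb E[\psi_j\mathbf 1(v_j\le f)].$$
By Lemma 1, $\mu_j(f)\to R_j>0$ as $f\to\infty$.

Condition on $\mathcal F$, and let $L_0\subseteq L$ be the set of non-loops of $M/W$. By Lemma 2, $X_j=0$ for $j\in L\setminus L_0$. Each element of $L_0$ is independent on its own, so
$$\operatorname{opt}_{M/W}(\psi)\ge\frac1n\sum_{j\in L_0}\psi_j.$$
It therefore suffices to show, for each $j\in L_0$, that
$$n\,\mathbb E[X_j\mid\mathcal F]\le\mathbb E[\psi_j\mid\mathcal F]. \tag{9}$$

Let $J_j$ be the down-set from Lemma 3, and let $\kappa_j>0$ be its probability under the original distribution of $v_j$. If $J_j\subseteq[0,f]$, then $X_j=0$ and (9) holds. Otherwise $J_j\supseteq[0,f]$, and so
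$$\mathbb E[\psi_j\mid\mathcal F]\ge\mu_j(f)/\kappa_j. \tag{10}$$
We assume the latter case from now on.

*Part (a).* Let $\varepsilon_j=\mathbb E[v_j\mathbf 1(v_j>f)]$. Since the means are finite, $(n+1)\varepsilon_j\le R_j$ holds for all $j$ once $f$ is large.

From $X_j\le(v_j-f)^+$ we get $\mathbb E[X_j\mid\mathcal F]\le\varepsilon_j/\kappa_j$. From $\psi_j\le v_j$ we get $\mu_j(f)\ge R_j-\varepsilon_j\ge n\varepsilon_j$. Together with (10), these give (9).

*Part (b).* Let $\sigma_j(f)=\sup_{t>f}tS_j(t)$, which tends to $0$ as $f\to\infty$. For each $N$, choose $f=f(N)$ so large that
$$N^2\sigma_j(f)\le\mu_j(f)\quad\text{for all }j\in[n].$$

By (G2), whichever bids are withheld, a winning bidder $j$ pays one of the following amounts:

* the infimum of the bids at which $j$ is eligible;
* for some $e\in E\setminus\{j\}$, the infimum of the bids at which $j$ precedes $e$.

The finite amounts in this list form a set $\mathcal T_j$ of size at most $N$. This set is determined by $v_{-j}$, and does not depend on $v_j$ or $C$. Thus
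$$X_j\le\sum_{\tau\in\mathcal T_j}\tau\,\mathbf 1(f<\tau\le v_j).$$
By Lemma 3, $v_j$ is independent of $v_{-j}$ given $\mathcal F$. Hence $\mathbb E[X_j\mid\mathcal F]\le N\sigma_j(f)/\kappa_j$. Since $n\le N$, the choice of $f$ and (10) give (9).

**Necessity.** A strategy without fake bids offers each bidder a price determined by the other values. It therefore earns at most $\sum_iR_i<\infty$. So it suffices to find deviations with arbitrarily large payoff.

*Part (a).* Suppose $\mathbb Ev_i=\infty$ for some $i$, and let $f$ be flat. Then $\mathbb EV=\infty$. Apply Lemma 6 with $p_k=\max(1,f)+k$ for $k\in[m]$. The expected payoff is at least $\sum_{k=1}^m\Pr[V>p_k]$, which diverges as $m\to\infty$.

*Part (b).* Suppose $tS_i(t)\not\to0$ for some $i$. Since $\Pr[V>t/2]\ge S_i(t)$, there is $c>0$ such that $p\Pr[V>p]\ge c$ for arbitrarily large $p$.

Take any collateral rule and any $m$. Starting from $p_0=f(n+2m)$, choose such prices with $p_k>\max(1,2p_{k-1})$. This follows the geometric ladder used in [FW] for the equal-revenue distribution. Each term of (6) is at least $c/2$. The expected payoff is therefore at least $mc/2$, and $m$ is arbitrary. ∎

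## 9. Scope

Theorem 1 is exact in the worst case over matroids and distributions in the class. A particular instance may need less collateral.

Theorems 1(b) and 2(b), and the necessity part of Theorem 3, use the auctioneer's freedom to declare a matroid on the committed identities. The necessity part of Theorem 3 also uses the freedom to declare distributions. Both freedoms are part of the model of [GZ]. Without them, Theorems 1(a), 2(a) and 2(c) still show that the optimal collateral for one item is $\Theta_\alpha(r\,n^{1-\alpha})$. We do not determine the constant in that restricted model.
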